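\documentclass{amsart}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle_f}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Freezing on a torus]{The longest time scale of the\\
zero-temperature Ising model on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zero-temperature Glauber dynamics for the Ising model on the $N\times N$
torus eventually freezes, either in a constant configuration or in straight
stripes. Spirin, Krapivsky and Redner found in simulations that the
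probability of not having frozen decays on a time scale much longer than the
coarsening time $N^2$. They attributed this to diagonal stripes and argued
heuristically that the scale is $N^3$. We prove their prediction and find
the constant: the exponential rate of decay is asymptotic to
$\pi^2/(2N^3)$, and the slowest mode is carried by diagonal stripes. We also
show that the mean freezing time from any configuration with $h$ unsatisfied
edges is $O(N(N+h)^2\log N)$. This bound is polynomial in $N$ for every
initial state, and it is sharp up to the logarithm for the class of states
with $O(N)$ unsatisfied edges.
\end{abstract}
\maketitle

\section{Introduction}

An argument going back to Lifshitz \cite{Lif} predicts that a droplet of
diameter $N$ in a cold ferromagnet disappears in a time of order $N^2$. For
the planar Ising model at zero temperature, where each spin at rate one
adopts the majority value of its four neighbors and settles ties with a fair
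coin, this is a theorem \cite{FSS,CMST}. An earlier version for a modified
dynamics is in \cite{CSS}, and even the shape of the shrinking droplet is
known \cite{LST}.

On the $N\times N$ torus there is a second, longer time scale. Spirin,
Krapivsky and Redner \cite{SKR1,SKR2} simulated the dynamics from independent
fair spins up to the time $T$ at which it freezes. They found that the tail of
$T$ is governed by a small fraction of the runs, in which two interfaces wind
diagonally around the torus. Such interfaces have no curvature to drive them
and can disappear only by diffusing into each other, which should take a time
of order $N^3$. See \cite{BKR,OKR} for the conjectured connection between the
various stripe states and critical percolation.

It is not hard to check that one diagonal stripe survives this long. The
problem is to show that nothing else survives longer. The bounds for droplets
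compare the process with one started from a larger droplet, and this is of no
use here: the maximal and minimal configurations on the torus are already
frozen, as are exponentially many others. Moreover, interfaces can reconnect
and change their winding numbers without any loss of energy. We are not aware
of an earlier polynomial upper bound for either the decay time or the mean of
$T$. The recent results at positive temperature in \cite{GG,GS} concern plus
boundary conditions or strongly biased initial states.

We show in Section~\ref{S:relax} that, for independent fair initial spins,
\begin{equation}\label{E:main}
\lim_{t\to\infty}-\frac1t\log\prob\{T>t\}
=\frac{\pi^2}{2N^3}\Bigl(1+O\bigl(N^{-1/2}\log N\bigr)\Bigr),
\end{equation}
and that diagonal stripes are responsible for this rate. In
Section~\ref{S:freeze} we show that
\begin{equation}\label{E:main2}
\E^\sigma[T]\le CN(N+h)^2\log N
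\end{equation}
for every initial configuration $\sigma$ with $h$ unsatisfied edges.

The following sketch explains the constant in \eqref{E:main} and the
estimates that we need. Suppose that all the interfaces are disjoint monotone
staircases. The magnetization $M\in[-N^2,N^2]$ then behaves as a martingale
that jumps by $\pm2$ at rate $1/2$ for each corner of an interface. There are
at least two staircases, and each should have on average at least $N$ corners.
Thus $M$ moves at least as fast as a Brownian motion with variance $4N$ per
unit time, and the rate at which that motion leaves $[-N^2,N^2]$ is
\[
\frac{4N}{2}\cdot\frac{\pi^2}{(2N^2)^2}=\frac{\pi^2}{2N^3}.
\]

Three ingredients turn this into a proof, and all are inequalities for the
Dirichlet form of the process killed when its energy drops. First, an
interface that is not a staircase makes a U-turn, and erasing the row of spins
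inside the U-turn lowers the energy. This shows that such configurations have
relaxation time $O(N^2)$. Second, where two interfaces touch, the erased row
can be reconstructed from the row next to it. This improves $N^2$ to $N$, which
is enough to make the drift of $M$ caused by collisions negligible. Third,
a staircase that does not meet itself on the torus must spread its less
frequent steps rather evenly. Together with an exact identity for the
exclusion process, this gives the required number of corners for all winding
numbers at once. The bound \eqref{E:main2} follows from the same inequalities
and an estimate of the entropy that the process can produce.

The observation that a non-monotone interface permits a decrease of energy
is used in qualitative form by Camia, De Santis and Newman \cite{CDN}, who
attribute it to \cite{GNS}. We make it quantitative by the method of canonical
paths \cite{JS,DS}. The correspondence between staircases and the exclusion
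process is classical \cite{Spo}, and the relation between the drift of the
magnetization and a signed count of corners underlies \cite{CSS}. Our use of
entropy production follows \cite{Hol,GPV}.

We do not determine the order of $\max_\sigma\E^\sigma[T]$. Our results place
it between constant multiples of $N^3$ and $N^5\log N$, and we expect the
former to be correct. Nor do we show that a diagonal stripe forms from
independent spins with probability bounded away from zero; the limit in
\eqref{E:main} is taken with $N$ fixed.

\section{Zero-temperature dynamics on the torus}

\subsection{The process and its relaxation time}

Throughout, $N$ is sufficiently large, and $C$ denotes an absolute constant
whose value may change from line to line.

Put $\Lambda:=(\Z/N\Z)^2$ and $\Omega:=\{-1,1\}^\Lambda$. For
$\sigma\in\Omega$ and $x\in\Lambda$, write $\sigma^x$ for $\sigma$ with the
spin at $x$ reversed, and $d(\sigma,x)$ for the number of neighbors of $x$
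that disagree with $x$. The \emph{energy} $H(\sigma)$ is the number of edges
whose endpoints disagree, and the \emph{magnetization} is
$M(\sigma):=\sum_x\sigma(x)$.

The process $(\sigma_t)_{t\ge0}$ jumps from $\sigma$ to $\sigma^x$ at rate
\[
c(\sigma,x):=
\begin{cases}
0,& d(\sigma,x)\le1,\\
1/2,& d(\sigma,x)=2,\\
1,& d(\sigma,x)\ge3.
\end{cases}
\]
A flip with $d(\sigma,x)=2$ is \emph{neutral}. It preserves $H$, and its
reverse is also neutral. A flip with $d(\sigma,x)\ge3$ is \emph{lowering}. It
decreases $H$ by at least $2$. Let $\Omega^\circ$ be the set of configurations
in which some flip has positive rate, and define the \emph{freezing time}
$T:=\inf\{t:\sigma_t\notin\Omega^\circ\}$.

For $f:\Omega\to\mathbb R$, set
\[
e_f(\sigma,x):=
\begin{cases}
0,& d(\sigma,x)\le1,\\
(f(\sigma)-f(\sigma^x))^2,& d(\sigma,x)=2,\\
f(\sigma)^2,& d(\sigma,x)\ge3,
\end{cases}
\]
and
\[
\ecal(f):=\frac14\sum_{d(\sigma,x)=2}e_f(\sigma,x)
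+\sum_{d(\sigma,x)\ge3}e_f(\sigma,x),
\qquad
\dcal(f):=\sum_{\sigma,x}e_f(\sigma,x),
\]
where all sums are over pairs $(\sigma,x)$. Note that
$\ecal\le\dcal\le4\ecal$. For a function $W$ on $\Omega$ we abbreviate
\[
\av{W}:=\sum_\sigma W(\sigma)f(\sigma)^2 .
\]
Define
\begin{equation}\label{E:lambda}
\lambda_N:=\min\bigl\{\ecal(f):\av{1}=1,\ f=0\text{ off }\Omega^\circ\bigr\}.
\end{equation}
We call $1/\lambda_N$ the \emph{relaxation time}.

We will use the following standard fact twice. Suppose that a killed Markov
chain on a finite set has symmetric jump rates, and let $-\lambda$ be the
largest eigenvalue of its generator. There is a corresponding nonnegative
eigenfunction, and from a point where that function is maximal
\begin{equation}\label{E:survival}
\prob\{\text{the chain is alive at time }t\}\ge e^{-\lambda t},\qquad t\ge0.
\end{equation}

\begin{lemma}\label{L:spectral}
For every $\sigma$ we have
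$\limsup_{t\to\infty}t^{-1}\log\prob^\sigma\{T>t\}\le-\lambda_N$. If the
initial distribution charges every configuration, then
$t^{-1}\log\prob\{T>t\}\to-\lambda_N$.
\end{lemma}

\begin{proof}
When $\Omega^\circ$ is ordered by energy, the restriction of the generator to
$\Omega^\circ$ is block triangular. Its block diagonal part generates the
process killed at the first lowering flip. That part is symmetric and has
quadratic form $-\ecal$. Hence the eigenvalues of the restricted generator are
real and the largest is $-\lambda_N$, which gives the first claim. The second
now follows from \eqref{E:survival}, because a neutral flip cannot lead out of
$\Omega^\circ$.
\end{proof}

\subsection{Two inequalities for the Dirichlet form}

\begin{lemma}[Path inequality]\label{L:path}
Given $\sigma$ and sites $x_1,\dots,x_\ell$, put $\sigma^{(0)}:=\sigma$ and
$\sigma^{(i)}:=(\sigma^{(i-1)})^{x_i}$. Suppose that
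$d(\sigma^{(i-1)},x_i)\ge2$ for all $i$ and
$d(\sigma^{(\ell-1)},x_\ell)\ge3$. Then
\[
f(\sigma)^2\le\ell\sum_{i=1}^{\ell}e_f(\sigma^{(i-1)},x_i).
\]
\end{lemma}

\begin{proof}
Let the $j$th flip be the first lowering one, and apply the Cauchy--Schwarz
inequality to
\[
f(\sigma)=\sum_{i<j}\bigl(f(\sigma^{(i-1)})-f(\sigma^{(i)})\bigr)
+f(\sigma^{(j-1)}).\qedhere
\]
\end{proof}

\begin{lemma}[Current inequality]\label{L:current}
Suppose that $A(\sigma,x)$ vanishes unless $d(\sigma,x)=2$, and that
$A(\sigma^x,x)=-A(\sigma,x)$. Then
\[
\Bigl|\sum_{\sigma,x}A(\sigma,x)f(\sigma)^2\Bigr|^2
\le\dcal(f)\sum_{\sigma,x}A(\sigma,x)^2f(\sigma)^2 .
\]
\end{lemma}

\begin{proof}
The sum on the left equals
\[
\frac12\sum_{\sigma,x}A(\sigma,x)
\bigl(f(\sigma)-f(\sigma^x)\bigr)\bigl(f(\sigma)+f(\sigma^x)\bigr).
\]
Use the Cauchy--Schwarz inequality and $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\section{Local estimates for interfaces}\label{S:local}

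In this section and the next, $f$ is an arbitrary function on $\Omega$. The
letters $u,v$ denote perpendicular unit vectors of $\Z^2$, so there are eight
choices for the pair $(u,v)$. A \emph{block} is a $2\times2$ square of sites.

\subsection{Caps, crosses and thin sites}

\begin{definition}
A triple $(x,u,v)$ is a \emph{cap} of $\sigma$ if, with $s:=\sigma(x)$, there
is a length $1\le\ell\le N-1$ such that
\begin{gather*}
\sigma(x+iu)=s\quad\text{and}\quad\sigma(x+iu+v)=-s
\qquad\text{for }0\le i<\ell,\\
\sigma(x-u)=\sigma(x+\ell u)=-s.
\end{gather*}
The cap is \emph{pinned} if, in addition, $\sigma(x-u+v)=s$. A \emph{cross} is
a block colored like a checkerboard. A site is \emph{thin} if exactly two of
its neighbors disagree with it and these lie on opposite sides of it.
\end{definition}

Write $U(\sigma)$, $X(\sigma)$ and $Y(\sigma)$ for the numbers of caps,
crosses and thin sites, respectively. Observe that a site with
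$d(\sigma,x)\ge3$ gives a cap of length one.

\begin{lemma}\label{L:defects}
A configuration that has a cross has a cap. Moreover,
\[
\av{U}\le8N^2\dcal(f),\qquad
\av{X}\le8N\dcal(f),\qquad
\av{Y}\le CN^2\dcal(f).
\]
\end{lemma}

\begin{proof}
\textbf{Caps.} Given a cap $(x,u,v)$ of length $\ell$, flip the sites
$x_i:=x+(i-1)u$, $1\le i\le\ell$, in order. When its turn comes, $x_i$
disagrees with $x_i-u$ and $x_i+v$, and $x_\ell$ also disagrees with
$x_\ell+u$. By Lemma~\ref{L:path},
\begin{equation}\label{E:cap}
f(\sigma)^2\le N\sum_{i=1}^\ell e_f(\sigma^{(i-1)},x_i).
\end{equation}
Sum this over all $\sigma$ and all caps of $\sigma$. If
$(\sigma^{(i-1)},x_i)=(\xi,y)$, then $\sigma$ and $x$ are determined by
$\xi,y,u,v$ and $i$. Each term $e_f(\xi,y)$ therefore occurs at most $8N$
times, and the bound on $\av{U}$ follows.

\textbf{Crosses.} For a pinned cap, $i$ is itself determined by $\xi,y,u,v$.
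Indeed, the flips do not change the line $x+v+\Z u$, so $i$ is the least
positive integer with $\xi(y-iu+v)=\xi(y)$. Thus each term $e_f(\xi,y)$ occurs
at most $8$ times when \eqref{E:cap} is summed over pinned caps only.

It remains to assign distinct pinned caps to distinct crosses. Let
$\{x-u,x,x+v,x-u+v\}$ be a cross. Let $\ell\ge1$ be least such that
$\sigma(x+\ell u)\ne\sigma(x)$ or $\sigma(x+\ell u+v)\ne\sigma(x+v)$, and note
that $\ell\le N-1$. In the first case $(x,u,v)$ is a pinned cap, and in the
second $(x+v,u,-v)$ is. Either cap determines the cross.

\textbf{Thin sites.} Let $z$ be thin, with $\sigma(z)=\sigma(z\pm v)=s$ and
$\sigma(z\pm u)=-s$. We claim that $\sigma$ or $\sigma^z$ has a cap whose
first site is a neighbor of $z$.

If, for some choice of the sign of $v$, both sites $z\pm u+v$ have spin $-s$,
then $d(\sigma^z,z+v)\ge3$. If, for some choice of the sign of $u$, both sites
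$z+u\pm v$ have spin $s$, then $d(\sigma,z+u)\ge3$. In the remaining case we
may choose the sign of $u$ so that $\sigma(z+u+v)=s$ and $\sigma(z-u+v)=-s$.
Let $\ell\ge1$ be least such that
\[
\sigma(z+(\ell+1)u)=s\quad\text{or}\quad\sigma(z+(\ell+1)u+v)=-s,
\]
and note that $\ell\le N-2$. If the first equality holds, then $(z+u,u,v)$ is
a cap of $\sigma$. If the second holds, then $(z+v,u,-v)$ is a cap of
$\sigma^z$. This proves the claim.

A given configuration with a given cap arises in this way from at most $8$
pairs $(\sigma,z)$. Since $f(\sigma)^2\le2f(\sigma^z)^2+2e_f(\sigma,z)$, we
obtain $\av{Y}\le16\av{U}+2\dcal(f)$.
\end{proof}

\subsection{Free and blocked corners}

A \emph{corner} is a block in which one site, the \emph{apex}, disagrees with
the other three. A site $x$ with spin $s$ is \emph{free} if for some $(u,v)$
\begin{equation}\label{E:free}
\begin{split}
\sigma(x+u)=\sigma(x+v)=\sigma(x+u+v)&=-s,\\
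\sigma(x-u)=\sigma(x-v)=\sigma(x-u-v)&=s.
\end{split}
\end{equation}
Write $F(\sigma)$ for the set of free sites. The flip at a free site is
neutral, and the site is still free afterwards. Each free site is the apex of
exactly one corner. The remaining corners are \emph{blocked}, and we denote
their number by $B(\sigma)$. Finally, let $\chi(\sigma)$ be the sum over all
corners of the spin at the apex, so that
\begin{equation}\label{E:chi}
\Bigl|\chi(\sigma)-\sum_{x\in F(\sigma)}\sigma(x)\Bigr|\le B(\sigma).
\end{equation}

\begin{lemma}\label{L:blocked}
We have $\av{B}\le CN\dcal(f)$.
\end{lemma}

\begin{proof}
A site is the apex of at most four corners, so the blocked corners whose apex
has $d(\sigma,x)\ge3$ contribute at most $4\dcal(f)$. The apex $x$ of any other
blocked corner satisfies all of \eqref{E:free} except that
$\sigma(x-u-v)=-s$. Its flip is neutral and creates a cross containing $x$.
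Using $f(\sigma)^2\le2f(\sigma^x)^2+2e_f(\sigma,x)$, we see that these corners
contribute at most $8\av{X}+2\dcal(f)$. Now apply Lemma~\ref{L:defects}.
\end{proof}

The next estimate is needed only in Section~\ref{S:freeze}.

\begin{lemma}\label{L:euler}
If $f$ vanishes on $\{H>h\}$, then $\av{|\chi|}\le C(N+h)\dcal(f)$.
\end{lemma}

\begin{proof}
We first check that flipping a free site $x$ preserves $\chi$. In the notation
of \eqref{E:free}, a corner with apex spin $s$ is replaced by one with apex
spin $-s$. Consider the block containing $x$ and $x+u-v$. Its contribution to
$\chi$ changes from $-s$ to $0$ if $\sigma(x+u-v)=s$, and from $0$ to $s$
otherwise. The block containing $x$ and $x-u+v$ behaves in the same way, so the
total change is $-2s+s+s=0$.

Lemma~\ref{L:current} therefore applies to
\[
A(\sigma,x):=\operatorname{sgn}(\chi(\sigma))\,\sigma(x)\,
\one\{x\in F(\sigma)\},
\]
where $\operatorname{sgn}(0)=0$. Counting unsatisfied edges shows that
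$\#F\le H$. As $\chi$ is an integer, we have
$\sum_xA(\sigma,x)^2\le h|\chi(\sigma)|$ wherever $f(\sigma)\ne0$. By
\eqref{E:chi},
\[
\av{|\chi|}\le\sqrt{h\,\dcal(f)\av{|\chi|}}+\av{B}
\le\tfrac12\av{|\chi|}+\tfrac12h\,\dcal(f)+\av{B},
\]
and Lemma~\ref{L:blocked} completes the proof.
\end{proof}

\section{Staircase configurations}\label{S:stair}

\subsection{Definition and geometry}

Draw the edge of the dual torus across each unsatisfied edge of $\sigma$, and
call the resulting graph the \emph{contour} of $\sigma$. Dual vertices are the
centers of blocks. They have degree $0$, $2$ or $4$ in the contour. Those of
degree $4$ are the crosses, and those of degree $2$ at which the contour turns
are the corners.

\begin{definition}
A \emph{staircase} is a simple closed path in the dual torus whose steps take
exactly two values, one horizontal and one vertical. Write $\scal$ for the set
of configurations whose contour is a nonempty union of vertex-disjoint
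staircases. A \emph{diagonal stripe} is a configuration in $\scal$ with exactly
two staircases, both of length $2N$.
\end{definition}

The numbers of horizontal and vertical steps of a staircase are positive
multiples of $N$. In particular, a staircase is not contractible, so it does
not separate the torus. Hence each $\sigma\in\scal$ has at least two
staircases, and $\scal\cap\{H=4N\}$ is the set of diagonal stripes.

Left and right turns alternate along a staircase, and so do the spins at their
apexes. Thus
\begin{equation}\label{E:chizero}
\chi=0\quad\text{on }\scal.
\end{equation}
Flipping a free site of $\sigma\in\scal$ interchanges two consecutive steps of
one staircase. The vertex between them moves to the center of a monochromatic
block, which was not on the contour. Consequently, $\scal$ is preserved by
flips at free sites.

\begin{lemma}\label{L:outside}
We have $\av{\one_{\Omega^\circ\setminus\scal}}\le CN^2\dcal(f)$.
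\end{lemma}

\begin{proof}
By Lemma~\ref{L:defects}, it is enough to show that a configuration
$\sigma\in\Omega^\circ$ with no caps and no thin sites belongs to $\scal$.

Such a configuration has no crosses, so its contour is a union of
vertex-disjoint simple closed paths. If two consecutive turns of one path were
in the same direction, the sites along the inner side of the segment joining
them would form a cap. Each path is therefore a staircase or a straight loop.
Some site has $d(\sigma,x)\ge2$ and is not thin, so some path turns and is a
staircase. A staircase meets every straight loop of the dual torus, and hence
all of the paths are staircases.
\end{proof}

Encode a staircase $\gamma$ of length $n$ by a cyclic word
$\eta\in\{0,1\}^{\Z/n\Z}$, writing $1$ for the less frequent kind of step (for
the vertical steps if there is a tie). Let $k$ be the number of ones, so that
$N\le k\le n/2$. Put
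\[
r:=\begin{cases}3,& n\ge3k,\\ 2,& n<3k,\end{cases}
\qquad\qquad
K_\gamma:=2k\Bigl(1-\frac1r\Bigr).
\]
If $n=2N$, then $K_\gamma=N$. Otherwise, either $k\ge2N$, or $k=N$ and $r=3$,
and in both cases $K_\gamma\ge4N/3$. The sum $K(\sigma)$ of $K_\gamma$ over
the staircases of $\sigma\in\scal$ thus satisfies
\begin{equation}\label{E:K}
K(\sigma)\ge2N,\qquad\text{and}\qquad
K(\sigma)\ge\tfrac73N\ \text{ if }H(\sigma)\ne4N.
\end{equation}

\begin{lemma}[Window lemma]\label{L:window}
Any $rN$ consecutive letters of $\eta$ include at most $N$ ones.
\end{lemma}

\begin{proof}
Put $w_i:=\eta_{i+1}+\dots+\eta_{i+rN}$. The average of the $w_i$ is
$rNk/n\le N$, and $|w_{i+1}-w_i|\le1$. If some $w_i$ exceeded $N$, then some
$w_j$ would equal $N$. The corresponding $rN$ steps would consist of $N$ of one
kind and $(r-1)N$ of the other, and so would return to their starting vertex.
Since $\gamma$ is simple and $n\ge rk\ge rN$, this forces $n=rN$. But then all
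of the $w_i$ are equal, a contradiction.
\end{proof}

\subsection{A lower bound for the number of free sites}

A staircase may have very few corners, but such shapes do not persist. The
following result expresses this in terms of
\[
Z(f):=\av{\one_\scal\,\#F}.
\]
Set $\kappa:=7/3$ if $f$ vanishes on $\{H=4N\}$, and $\kappa:=2$ otherwise.

\begin{proposition}\label{P:corners}
For every $f$,
\[
\kappa N\av{\one_{\Omega^\circ}}\le\Bigl(1+\frac1N\Bigr)Z(f)+CN^3\dcal(f).
\]
\end{proposition}

\begin{proof}
Consider first a single staircase $\gamma$, with $\eta,n,k,r$ as above. Put
$P_j:=\sum_i\eta_i\eta_{i+j}$ for $j\ge1$. The number of corners of $\gamma$
is $2(k-P_1)$.

For a function $g$ of cyclic words, let $Lg(\eta)$ be the sum over $i$ of the
change in $g$ when the letters at $i$ and $i+1$ are interchanged. Then
\[
LP_1=2(P_2-P_1),\qquad
LP_j=2(P_{j+1}-2P_j+P_{j-1}),\quad2\le j\le n-2.
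\]
Set $m:=rN-1\le n-1$ and
\[
q_j:=\tfrac12(m-j)(m-j+1),\qquad
Q_\gamma:=\frac1m\sum_{j=1}^{m-1}q_jP_j .
\]
The sequence $(q_j)$ has second difference $1$, with $q_m=q_{m+1}=0$ and
$q_0-q_1=m$. Summation by parts gives
\[
LQ_\gamma=\frac2m\sum_{j=1}^mP_j-2P_1 .
\]
By Lemma~\ref{L:window}, the $m$ letters that follow a one include at most
$N-1$ ones. Hence $\sum_{j=1}^mP_j\le k(N-1)\le km/r$, and
\begin{equation}\label{E:LQ}
LQ_\gamma\le2(k-P_1)-K_\gamma .
\end{equation}

A single interchange moves at most one of the ones, by one place. This changes
the weights $q_j/m$ of at most $m$ pairs on each side of it. Each weight
changes by at most $1$, and the changes on the two sides have opposite signs.
Therefore, an interchange changes $Q_\gamma$ by at most $m\le3N$.

For $\sigma\in\scal$, let $Q(\sigma)$ be the sum of $Q_\gamma$ over its
staircases. The interchanges that alter a word correspond to the corners of
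$\sigma$. Those at corners that are not blocked are effected by flipping the
free sites. Summing \eqref{E:LQ} over $\gamma$, we find that
\begin{equation}\label{E:pointwise}
K(\sigma)\le\#F(\sigma)+(3N+1)B(\sigma)
-\sum_{x\in F(\sigma)}\bigl(Q(\sigma^x)-Q(\sigma)\bigr).
\end{equation}

Multiply \eqref{E:pointwise} by $f(\sigma)^2$ and sum over $\scal$. Because
flips at free sites preserve $\scal$, Lemma~\ref{L:current} applies to the last
term and bounds its contribution by
\[
3N\sqrt{\dcal(f)Z(f)}\le\frac1NZ(f)+\frac94N^3\dcal(f).
\]
By \eqref{E:K} and Lemma~\ref{L:blocked}, we obtain the claimed inequality
with $\scal$ in place of $\Omega^\circ$. Lemma~\ref{L:outside} accounts for the
rest of $\Omega^\circ$.
\end{proof}

\section{The relaxation time}\label{S:relax}

This section contains the proofs of the following two theorems. By
Lemma~\ref{L:spectral}, the first of them gives \eqref{E:main}, not only for
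fair spins but for any initial distribution with full support.

\begin{theorem}[Relaxation time]\label{T:relax}
As $N\to\infty$,
\[
\lambda_N=\frac{\pi^2}{2N^3}\Bigl(1+O\bigl(N^{-1/2}\log N\bigr)\Bigr).
\]
\end{theorem}

\begin{theorem}[Slowest mode]\label{T:mode}
For $N$ sufficiently large, every minimizer $f$ in \eqref{E:lambda} vanishes
off $\{H=4N\}$, and the probability measure $f^2$ gives mass at least $1-C/N$
to the diagonal stripes.
\end{theorem}

\begin{lemma}\label{L:lower}
If $f$ vanishes off $\Omega^\circ$ and $\kappa$ is as in
Proposition~\ref{P:corners}, then
\[
\ecal(f)\ge\frac{\kappa\pi^2}{4N^3}\bigl(1-CN^{-1/2}\bigr)\av{1}.
\]
\end{lemma}

\begin{proof}
We use a positive test function, in the manner of Barta \cite{Bar}. Put
\[
\theta:=\frac\pi2-N^{-1/2},\qquad
\delta:=\frac{2\theta}{N^2},\qquad
g:=\cos\frac{\theta M}{N^2}>0.
\]
By the inequality between arithmetic and geometric means,
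\[
\bigl(f(\sigma)-f(\sigma^x)\bigr)^2\ge
\Bigl(1-\frac{g(\sigma^x)}{g(\sigma)}\Bigr)f(\sigma)^2
+\Bigl(1-\frac{g(\sigma)}{g(\sigma^x)}\Bigr)f(\sigma^x)^2 .
\]
The set of pairs $(\sigma,x)$ with $\sigma\in\scal$ and $x\in F(\sigma)$ is
invariant under $(\sigma,x)\mapsto(\sigma^x,x)$. Keeping only these pairs in
$\ecal(f)$ gives
\[
\ecal(f)\ge\frac12\sum_{\sigma\in\scal}f(\sigma)^2
\sum_{x\in F(\sigma)}\Bigl(1-\frac{g(\sigma^x)}{g(\sigma)}\Bigr).
\]
Since $M(\sigma^x)=M(\sigma)-2\sigma(x)$,
\[
\frac{g(\sigma^x)}{g(\sigma)}
=\cos\delta+\sigma(x)\sin\delta\,\tan\frac{\theta M(\sigma)}{N^2}.
\]
It follows from \eqref{E:chi} and \eqref{E:chizero} that
\[
\ecal(f)\ge\frac{1-\cos\delta}{2}\,Z(f)-\frac{\delta\tan\theta}{2}\av{B}.
\]
Here $\tan\theta\le N^{1/2}$, so the subtracted term is at most
$CN^{-1/2}\ecal(f)$ by Lemma~\ref{L:blocked}. Also,
\[
\frac{1-\cos\delta}{2}=\frac{\pi^2}{4N^4}\bigl(1+O(N^{-1/2})\bigr).
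\]
Substituting the bound on $Z(f)$ from Proposition~\ref{P:corners}, we get
\[
\bigl(1+CN^{-1/2}\bigr)\ecal(f)
\ge\frac{\kappa\pi^2}{4N^3}\bigl(1-CN^{-1/2}\bigr)\av{1}-\frac CN\ecal(f),
\]
and the lemma follows.
\end{proof}

\begin{lemma}[Lifetime of a diagonal stripe]\label{L:upper}
There is a diagonal stripe $\sigma$ such that for all $t\ge0$
\[
\prob^\sigma\{T>t\}\ge
\exp\Bigl(-\frac{\pi^2t}{2N^3}\bigl(1+CN^{-1/2}\log N\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Identify the planar dual lattice with $\Z^2$. Describe an up-right path that is
invariant under translation by $(N,N)$ by the sequence $a=(a_i)_{i\in\Z}$,
where $a_i$ is the value of $y-x$ at its vertex on the line $x+y=i$. Thus $a$
has period $2N$ and increments $\pm1$, and $a_0$ is even. The translate of the
path by $(0,N)$ is described by $(a_{i-N}+N)_{i\in\Z}$.

Let $(a,a')$ be a pair of such sequences, considered up to addition of a
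common even integer. Define the \emph{auxiliary chain} by letting each local
maximum of either sequence decrease by $2$ at rate $1/2$, and each local
minimum increase by $2$ at rate $1/2$, with periodicity preserved. Its jump
rates are symmetric. Let $V$ be the finite set of pairs with
\[
a_i+6\le a_i'\le a_{i-N}+N-6\qquad\text{for all }i .
\]
A pair in $V$ defines a diagonal stripe, up to translation, whose plus spins
lie between the two paths. The paths and their translates are so far apart that
no site is adjacent to two of them. The flips with positive rate are then
exactly the jumps of the auxiliary chain. Hence $T$ is at least the exit time
of that chain from $V$. By \eqref{E:survival}, it suffices to find a function
$\psi$ vanishing off $V$ whose Rayleigh quotient for the auxiliary chain is at
most $\frac{\pi^2}{2N^3}(1+CN^{-1/2}\log N)$.

Write $\bar a$ for the average of $a$ over a period, and put
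$G:=\bar a'-\bar a$. Call the pair of increment sequences the \emph{shape}.
For a fixed shape, $G$ runs through an arithmetic progression with spacing $2$.
Each jump changes $G$ by $\pm1/N$. Under the uniform distribution on shapes,
the mean number of possible jumps is $4N^2/(2N-1)$.

Set $R:=N^{1/2}\log N$, and call a shape \emph{good} if $|a_i-\bar a|\le R$
and $|a_i'-\bar a'|\le R$ for all $i$. Hoeffding's inequality for sampling
without replacement \cite{Hoe} says that, for a uniform shape and $i\le2N$, the
probability that $|a_i-a_0|>R/2$ is at most $2\exp(-R^2/(16N))$. So all but a
fraction $N^{-10}$ of the shapes are good.

Put $b:=2R+6$ and
\[
\phi(z):=\sin\frac{\pi(z-b)}{N-2b}\;\one\{b\le z\le N-b\}.
\]
Let $\psi:=\phi(G)$ if the shape is good and $\psi:=0$ otherwise. Then $\psi$
vanishes off $V$. Uniformly in the shape, Riemann sum approximation gives
\begin{align*}
\sum_G\phi(G)^2&=\frac{N-2b}{4}\bigl(1+O(N^{-1})\bigr),\\
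\sum_G\bigl(\phi(G\pm N^{-1})-\phi(G)\bigr)^2
&=\frac{\pi^2}{4N^2(N-2b)}\bigl(1+O(N^{-1})\bigr).
\end{align*}
The Dirichlet form of the auxiliary chain is one quarter of the sum, over all
states and all jumps, of the squared increment. Jumps to or from shapes that
are not good contribute $O(N^{-9})$ to the Rayleigh quotient. The quotient is
therefore at most
\[
\frac14\cdot\frac{4N^2}{2N-1}\cdot\frac{\pi^2}{N^2(N-2b)^2}
\bigl(1+O(N^{-1})\bigr)+O(N^{-9})
=\frac{\pi^2}{2N^3}\bigl(1+O(R/N)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:relax}]
The lower bound on $\lambda_N$ is Lemma~\ref{L:lower}, since $\kappa\ge2$. The
upper bound follows from Lemmas~\ref{L:upper} and~\ref{L:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mode}]
Write $f=f_1+f_2$, where $f_1:=f\,\one\{H=4N\}$. Neutral flips preserve the
energy, so $\ecal(f)=\ecal(f_1)+\ecal(f_2)$. By definition,
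$\ecal(f_1)\ge\lambda_N\sum f_1^2$. By Lemma~\ref{L:lower} with $\kappa=7/3$
and Theorem~\ref{T:relax}, $\ecal(f_2)\ge(7/6-o(1))\lambda_N\sum f_2^2$. Hence
$f_2=0$ for large $N$. Lemma~\ref{L:outside} shows that $f^2$ gives mass at
most $CN^2\lambda_N\le C/N$ to the complement of $\scal$, and
$\scal\cap\{H=4N\}$ is the set of diagonal stripes.
\end{proof}

\section{The mean freezing time}\label{S:freeze}

\begin{theorem}[Freezing time]\label{T:freeze}
(a) If $H(\sigma)\le h$, then
\[
\E^\sigma[T]\le CN(N+h)^2\log N .
\]
In particular, $\E^\sigma[T]\le CN^5\log N$ for every $\sigma$.

\noindent
(b) There is a configuration $\sigma$ with $H(\sigma)=4N$ and
$\E^\sigma[T]\ge(2/\pi^2-o(1))N^3$.
\end{theorem}

We may assume that $h\le2N^2$. Fix an initial configuration with energy at
most $h$, let $\mu_t$ be the distribution of $\sigma_t$, and put
$f_t:=\sqrt{\mu_t}$. Then $f_t$ vanishes on $\{H>h\}$, and
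$\langle W\rangle_{f_t}=\E[W(\sigma_t)]$.

\begin{lemma}[Entropy production]\label{L:entropy}
We have $\displaystyle\int_0^{N^6}\dcal(f_t)\,dt\le C(h+1)\log N$.
\end{lemma}

\begin{proof}
For $t>0$, the support of $\mu_t$ is the set of accessible configurations, and
we restrict sums to this set. The entropy
$S(t):=-\sum_\sigma\mu_t(\sigma)\log\mu_t(\sigma)$ satisfies
\[
S'(t)=\sum_{\sigma,x}c(\sigma,x)\,\mu_t(\sigma)
\log\frac{\mu_t(\sigma)}{\mu_t(\sigma^x)} .
\]
Symmetrize the neutral terms and use
$(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$. This shows that their sum is at least
$\sum_{d(\sigma,x)=2}e_{f_t}(\sigma,x)$. For the lowering terms, the inequality
$\log z\ge1-1/z$ with $z=N^8p/q$ gives
\[
p\log(p/q)\ge p-8p\log N-N^{-8}q .
\]
Writing $\rho(t):=\sum_{d(\sigma,x)\ge3}\mu_t(\sigma)$ for the mean rate of
lowering flips, we conclude that
\[
\dcal(f_t)\le S'(t)+8\rho(t)\log N+N^{-6}.
\]
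There are at most $h/2$ lowering flips in all, so
$\int_0^\infty\rho(t)\,dt\le h/2$. A configuration is determined up to sign by
its unsatisfied edges, so $0\le S(t)\le\log2+h\log(2N^2+1)$. The lemma follows
by integration.
\end{proof}

\begin{lemma}\label{L:M2}
For all $t>0$,
\[
\frac{d}{dt}\E\bigl[M(\sigma_t)^2\bigr]\ge2Z(f_t)-CN^2(N+h)\dcal(f_t).
\]
\end{lemma}

\begin{proof}
Write $f=f_t$. A flip at $x$ changes $M^2$ by $4-4M\sigma(x)$, which is at
most $5N^2$ in absolute value. We divide the flips into three groups.

The free sites contribute
\[
\av{2\,\#F-2M\textstyle\sum_{x\in F}\sigma(x)}
\ge2Z(f)-2N^2\av{|\chi|+B}
\]
to the derivative, by \eqref{E:chi}. Lemmas~\ref{L:blocked} and~\ref{L:euler}
bound the subtracted term by $CN^2(N+h)\dcal(f)$.

A thin site is still thin after it flips. By Lemmas~\ref{L:current}
and~\ref{L:defects}, the contribution of the thin sites is at most
$CN^2\sqrt{\dcal(f)\av{Y}}\le CN^3\dcal(f)$ in absolute value.

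Any other flip with positive rate is lowering, or occurs at a site of a cross,
or occurs at the apex of a blocked corner. These flips contribute at most
\[
5N^2\bigl(\dcal(f)+4\av{X}+\av{B}\bigr)\le CN^3\dcal(f)
\]
in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:freeze}]
(a) By Proposition~\ref{P:corners} and Lemma~\ref{L:M2},
\[
2N\,\prob^\sigma\{T>t\}\le2Z(f_t)+CN^3\dcal(f_t)
\le\frac{d}{dt}\E\bigl[M(\sigma_t)^2\bigr]+CN^2(N+h)\dcal(f_t).
\]
Integrating, and using $M^2\le N^4$ and Lemma~\ref{L:entropy}, we obtain
\[
\int_0^{N^6}\prob^\sigma\{T>t\}\,dt\le CN(N+h)^2\log N=:t_* .
\]
For large $N$ we have $2t_*\le N^6$, and so $\prob^\sigma\{T>2t_*\}\le1/2$.
This holds for all $\sigma$ in $\{H\le h\}$, a set that the process cannot
leave. The Markov property gives $\prob^\sigma\{T>2jt_*\}\le2^{-j}$ for all
$j\ge1$, and hence $\E^\sigma[T]\le4t_*$.

\noindent
(b) Integrate the bound in Lemma~\ref{L:upper}.
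\end{proof}

\end{document}
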